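\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array,booktabs,float}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tN}{\widetilde{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{pro}[theorem]{Problem}

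\title[Hyperbolicity of sextic threefolds via lines and conics]{Algebraic hyperbolicity of very general sextic threefolds via lines and conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lou and Zhao on the algebraic hyperbolicity of very general sextic threefolds, with the explicit bound $2p_g(C)-2\geq\frac1{12}\deg C$. Stable maps and the Bogomolov--Miyaoka--Yau inequality are replaced by B\'ezout's theorem on a surface swept out by lines or conics.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A projective variety $X\subseteq\bP^n$ over $\bC$ is called \emph{algebraically hyperbolic} when the genus of its curves grows at least linearly with their degree. That is, for some $\epsilon>0$, all integral curves $C\subseteq X$ satisfy
\[
2p_g(C)-2\ \geq\ \epsilon\deg C .
\]
Demailly \cite{Dem97} introduced this property as an algebraic counterpart of Brody hyperbolicity, the absence of nonconstant entire curves, and showed that it follows from the latter.

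\subsection{The problem for hypersurfaces}
The basic question for hypersurfaces has a qualitative part and a quantitative part.

\begin{pro}
For which $n$ and $d$ is a very general hypersurface of degree $d$ in $\bP^n$ algebraically hyperbolic, and which $\epsilon$ can one take?
\end{pro}

Lou and Zhao \cite{LZ26} answered the first part in its last open case, $(n,d)=(4,6)$. Their argument gives no numerical value of $\epsilon$. We reprove their theorem by elementary means, in an effective form.

\begin{theorem}\label{thm:main}
Let $X\subseteq\bP^4$ be a very general sextic threefold. Every integral curve $C\subseteq X$ satisfies
\[
2p_g(C)-2\ \geq\ \tfrac1{12}\deg C .
\]
In particular, $X$ is algebraically hyperbolic.
\end{theorem}

\subsection{Outline of the proof}
Let $f\colon C\to X$ be the normalization of a curve of degree $e$ and geometric genus $g$. Its normal bundle $N$ has rank $2$ and degree at most $2g-2-e$. Let $\cM_k$ be the bundle on $C$ whose fiber at $p$ consists of the forms of degree $k$ vanishing at $f(p)$; it has degree $-ke$. Because the curve deforms with $X$, there is a surjection $\cM_6\to N$. So each quintic gives a map $\cM_1\to N$, and each pair of quartics gives a map $\cM_2\to N^{\oplus2}$.

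If a map $\cM_k\to N^{\oplus k}$ is generically surjective, its kernel has degree at least $-k(2g-2)$, since the terms in $e$ cancel. We use such kernels as equations for a surface of degree at most $2(2g-2)$ which contains the curve and is swept out by lines or conics. This surface cannot lie in $X$, so B\'ezout's theorem gives $e\leq12(2g-2)$.

There are three cases, according to the rank of the common kernel $\cA\subseteq\cM_1$ of the maps given by quintics. Rank $3$ is the known case of osculating lines, where $2g-2\geq e$. In rank at most $1$, two quintics give two different families of planes, and we intersect them. In rank $2$, all general quintics give the same family of planes. We then show that two quartics single out a conic in each plane.

\subsection{History and earlier proofs}
Table~\ref{tab:history} lists the work closest to ours.

\begin{table}[H]
\small
\renewcommand{\arraystretch}{1.2}
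\begin{tabular}{@{}p{0.22\textwidth}p{0.73\textwidth}@{}}
\toprule
Reference & Result for very general hypersurfaces of degree $d$ in $\bP^n$\\
\midrule
\cite{Cle86,Ein88} & Algebraic hyperbolicity for $d\geq2n$.\\
\cite{Voi96,Voi98} & Improvement to $d\geq 2n-1$ for $n\geq4$.\\
\cite{Pac04,CR04} & The case $d=2n-2$, $n\geq6$. By \cite{CR04}, the sextic threefold has no curve of geometric genus $0$ or $1$.\\
\cite{CR19} & The quintic surface, by the scroll method.\\
\cite{Yeo25} & The case $d=2n-2$, $n\geq5$.\\
\cite{LZ26} & The sextic threefold.\\
\cite{Seo26} & Extension to complete intersections, quoting \cite{LZ26} for the sextic.\\
\bottomrule
\end{tabular}
\medskip
\caption{Earlier results.}\label{tab:history}
\end{table}

To our knowledge, \cite{LZ26} is the only earlier proof for the sextic. It uses one quintic to obtain a family of planes of degree at most $2g-2$, and regards $C$ as a section of the resulting family of plane sextics. It bounds the height of this section using a genus bound for plane sections, a stratification of the Grassmannian, stable reduction through Kontsevich's moduli stack, and the logarithmic Bogomolov--Miyaoka--Yau inequality. We keep the degree estimate for the planes \cite[Lemma~3.5]{LZ26} and need none of the later steps. Their place is taken by Proposition~\ref{prop:small} and Section~\ref{sec:conics}, which are the new part of this paper.

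The other ingredients are borrowed, and we include their proofs. The deformation method is due to Clemens, Ein and Voisin; see also \cite[Section~2]{CR23}. Multiplication by general polynomials comes from \cite{Cle03}. Lemma~\ref{lem:bezout} extends the scroll estimate of Coskun and Riedl \cite{CR19,CR23} from lines to conics. The case of osculating lines appears in \cite[Remark~3.5]{Yeo25} and \cite[Section~3.1]{LZ26}. We treat it by a version of the integrability argument of \cite{Voi98,Cle03,Pac03}, followed by the degree argument of Seo \cite[Section~5]{Seo26}.

\subsection*{Conventions and notation}
\begin{itemize}
\item The ground field is $\bC$, and $\bP(\cE)$ is the bundle of rank one quotients of $\cE$.
\item $V_k$ is the space of forms of degree $k$ on $\bP^4$, and $I_Z(k)\subseteq V_k$ consists of those vanishing on $Z$. The hypersurface defined by $F$ is $X_F$.
\item The kernel of a generically surjective map $\cE\to\cE'$ of vector bundles on a smooth projective curve is a subbundle of degree at least $\deg\cE-\deg\cE'$. We use this without comment.
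\end{itemize}

\section{Preliminaries}

\subsection{Equivariant deformations}\label{sec:family}
Call a pair $(g,e)$ \emph{dominant} if the sextics containing an integral curve of geometric genus $g$ and degree $e$ are Zariski dense in $V_6$. Fix a dominant pair.

The pairs consisting of a sextic and an integral curve of degree $e$ on it form a scheme of finite type. By generic smoothness, this scheme has a finite stratification such that the curves over each stratum can be normalized in a family. Some stratum with curves of genus $g$ dominates $V_6$, and we take a local holomorphic section of it. This gives an analytic open set $B\subseteq V_6$ of smooth sextics, a smooth proper family $\cC\to B$ of curves $C_F$ of genus $g$, and a holomorphic map
\[
h\colon\cC\longrightarrow\bP^4
\]
sending each $C_F$ birationally onto a curve of degree $e$ in $X_F$.

We may assume that $\GL_5$ acts locally on $\cC$, compatibly with the maps to $V_6$ and $\bP^4$. To see this, fix $F_0\in B$ and view $\mathfrak{gl}_5$ as the space of vector fields $\xi=\sum l_i\partial_i$ with $l_i\in V_1$. The partial derivatives of $F_0$ are a regular sequence of quintics, so $\xi\mapsto\xi F_0$ is injective. Take a small slice $\Sigma\subseteq B$ through $F_0$ complementary to the orbit, and a small neighborhood $\Omega$ of $1\in\GL_5$. Then $(\gamma,F)\mapsto F\circ\gamma^{-1}$ identifies $\Omega\times\Sigma$ with an open subset of $V_6$. Replace $B$ by this subset, $\cC$ by $\Omega\times\cC|_\Sigma$, and $h$ by $(\gamma,p)\mapsto\gamma h(p)$.

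For $F\in B$, write $X=X_F$, $C=C_F$ and $f=h|_C$, and put
\[
\cL\coloneqq f^*\cO_{\bP^4}(1),\qquad \cM_k\coloneqq\ker\bigl(V_k\otimes\cO_C\to\cL^{k}\bigr).
\]
Let $N$ and $\tN$ be the quotients of $f^*T_X/T_C$ and $f^*T_{\bP^4}/T_C$ by their torsion. They have ranks $2$ and $3$, and fit into an exact sequence
\[
0\longrightarrow N\longrightarrow\tN\xrightarrow{\ dF\ }\cL^6\longrightarrow0 .
\]
Since $K_X=\cO_X(1)$, we have
\begin{equation}\label{eq:degN}
e+\deg N\ \leq\ 2g-2 .
\end{equation}
The map $-dh$ induces a map of bundles
\[
\sigma\colon V_6\otimes\cO_C=(T_{\cC}|_C)/T_C\longrightarrow\tN .
\]
We write $\sigma_p\colon V_6\to\tN_p$ for its fiber at $p$. Let $J\subseteq V_5$ be the span of the partial derivatives of $F$. It has no base point in $\bP^4$, because $X$ is smooth.

\begin{lemma}[{cf. \cite[Proposition~2.1]{CR23}}]\label{lem:sigma}
Let $p\in C$, $x=f(p)$ and $l\in V_1$.
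\begin{enumerate}
\item If $l(x)=0$, then $\sigma_p(lJ)=0$. If $l(x)\neq0$, then $\sigma_p(lJ)=\tN_p$.
\item The map $\sigma$ is surjective and $\sigma^{-1}(N)=\cM_6$. In particular, $\sigma_p(I_x(6))=N_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow of $\xi\in\mathfrak{gl}_5$ moves $F$ with velocity $-\xi F$ and moves $x$ with velocity $\xi(x)$. Hence $\sigma_p(\xi F)$ is the class of $\xi(x)$. The vector fields $l\partial_0,\dots,l\partial_4$ vanish at $x$ if $l(x)=0$, and span $T_x\bP^4$ otherwise. This proves (1) and the surjectivity of $\sigma$. Differentiating the identity $F(h(p))=0$ on $\cC$ gives $dF(\sigma(G))=f^*G$ for all $G\in V_6$, and so $\sigma^{-1}(N)=\cM_6$.
\end{proof}

\subsection{Surfaces swept out by lines or conics}
Lines and smooth conics in $\bP^4$ depend on $6$ and $11$ parameters, and impose $7$ and $13$ conditions on sextics. A general sextic therefore contains neither. Replacing $B$ by a nonempty open subset, we assume this for all $F\in B$. Let $H$ be the pullback of the hyperplane class to $C\times\bP^4$.

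\begin{lemma}\label{lem:bezout}
Let $S\subseteq C\times\bP^4$ be a closed subscheme of pure dimension $2$ containing the graph of $f$. If its fibers over $C$ are lines or possibly singular plane conics, then $e\leq6\,(H^2\cdot S)$.
\end{lemma}

\begin{proof}
Let $S_0$ be a reduced irreducible component of $S$ containing the graph. Its fibers over $C$ contain lines or smooth conics, so $F$ does not vanish identically on $S_0$. Thus $F$ cuts out on $S_0$ an effective divisor of class $6H$ which contains the graph. As $H$ is nef, $e\leq6\,(H^2\cdot S_0)\leq6\,(H^2\cdot S)$.
\end{proof}

\subsection{Linear spaces of maps}
We will apply the following classical fact twice.

\begin{lemma}\label{lem:rank}
Let $\Phi\subseteq\Hom(Y,\bC^2)$ be a linear subspace, where $\dim Y<\infty$. Suppose that the images of its members span $\bC^2$ and that their common kernel has codimension at least $2$. Then a general member of $\Phi$ is surjective.
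\end{lemma}

\begin{proof}
Otherwise every nonzero member has rank one. Two such members with different images have the same kernel, or else their sum would have rank two. Choose two with different images. The image of any nonzero member differs from one of theirs, so all nonzero members have the same kernel. This kernel is a hyperplane, a contradiction.
\end{proof}

\section{Multiplication by quintics and scrolls}

Each $P\in V_5$ defines a map
\[
\alpha_P\colon\cM_1\longrightarrow N,\qquad l\longmapsto\sigma(lP).
\]
Since $I_x(1)V_5=I_x(6)$, the images of these maps span $N$ at every point. Let $\cA$ be their common kernel, that is, the kernel of $\cM_1\to N\otimes V_5^\vee$. It is a subbundle of $\cM_1$. Its fiber at $p$ is contained in
\[
A_p\coloneqq\{\,l\in I_x(1)\mid\sigma_p(lV_5)=0\,\},\qquad x=f(p),
\]
with equality for general $p\in C$. We have $\dim A_p\leq3$ for every $p$, because $N_p\neq0$. Put
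\[
\cE\coloneqq(V_1\otimes\cO_C)/\cA .
\]
This section deals with the cases $\rk\cA=3$ and $\rk\cA\leq1$.

\subsection{Rank three kernel and osculating lines}
Assume in this subsection that $\rk\cA=3$ for every $F\in B$. Then $\dim A_p=3$ for all $p\in\cC$, so $A_p$ cuts out a line $\ell_p$ through $h(p)$. On the open set $\cC^\circ\subseteq\cC$ where $h$ is an immersion along the fibers, the map $p\mapsto\ell_p$ is holomorphic and commutes with the local action of $\GL_5$.

\begin{lemma}\label{lem:osculating}
If $p\in C_F\cap\cC^\circ$ and $x=h(p)$, then $F|_{\ell_p}$ has divisor $6x$.
\end{lemma}

\begin{proof}
By equivariance, $h$ is a submersion. Let $W$ be a small neighborhood of $p$ in $h^{-1}(x)$. Since $p\in\cC^\circ$, the projection to $B$ embeds $W$ as a submanifold of $V_6$. By the definition of $\sigma$, its tangent space at $q$ is $\ker\sigma_q$, which has codimension $3$. Consider the map
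\[
\lambda\colon W\longrightarrow\bP^3=\{\text{lines through }x\},\qquad q\longmapsto\ell_q .
\]
It is a submersion, since the stabilizer of $x$ acts locally on $W$ and transitively on $\bP^3$.

We claim that $d\lambda_p$ vanishes on $A_pV_5=I_{\ell_p}(6)$. Let $a,b\colon W\to I_x(1)$ be holomorphic maps with $a(q),b(q)\in A_q$ for all $q$. For $P,P'\in V_5$, the products $aP$ and $bP'$ are vector fields tangent to $W$. Hence so is their bracket
\[
[aP,bP']=(\partial_{aP}b)\,P'-(\partial_{bP'}a)\,P ,
\]
where $\partial_v$ is the derivative along $v$. Write $I_x(1)=A_p\oplus\bC t$. At $p$, let $\partial_{aP}b\equiv ct$ and $\partial_{bP'}a\equiv c't$ modulo $A_p$. Applying $\sigma_p$ to the bracket gives
\[
c\,\sigma_p(tP')=c'\,\sigma_p(tP).
\]
The number $c$ does not depend on $P'$. As $\sigma_p(tV_5)=N_p$ has dimension $2$, we can choose $P'$ with $\sigma_p(tP')\notin\bC\,\sigma_p(tP)$, and so $c=0$. Thus $\partial_{aP}b\in A_p$ at $p$ for every $b$. This says that $d\lambda_p(a(p)P)=0$, which proves the claim.

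Now $\ker d\lambda_p$ has codimension $6$ in $V_6$ and contains $I_{\ell_p}(6)$, which has codimension $7$. So its restriction to $\ell_p$ has dimension $1$. Choose coordinates with $x=[1:0:0:0:0]$ and $\ell_p=\{x_2=x_3=x_4=0\}$. The scalars and the flow of $x_1\partial_0$ preserve both $x$ and $\ell_p$, so $F$ and $x_1\partial_0F$ lie in $\ker d\lambda_p$. The form $F|_{\ell_p}$ is nonzero, since $X_F$ contains no line. It is therefore an eigenvector of the nilpotent operator $x_1\partial_0$, and hence a multiple of $x_1^6$.
\end{proof}

\begin{prop}[{cf. \cite[Section~5]{Seo26}}]\label{prop:lines}
If $\rk\cA=3$ for every $F\in B$, then $e\leq2g-2$.
\end{prop}

\begin{proof}
Fix $F\in B$ and consider the line subbundle $\cQ=\cM_1/\cA$ of $\cE$. By Lemma~\ref{lem:osculating}, the nonzero section of $\Sym^6\cE$ defined by $F$ lies in the subbundle $\cQ^6$ generically, hence everywhere. So $\deg\cQ\geq0$. Since $N$ is a quotient of $\cQ\otimes V_5$, we get $\deg N\geq0$. Now apply \eqref{eq:degN}.
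\end{proof}

\subsection{Small kernel and two families of planes}
From here on we work with a single $F\in B$.

\begin{prop}\label{prop:small}
If $\rk\cA\leq1$, then $e\leq12(2g-2)$.
\end{prop}

\begin{proof}
Fix $p$ with $\dim A_p\leq1$. By Lemma~\ref{lem:rank}, a general $\alpha_P$ is surjective at $p$, with a kernel of dimension $2$ there. These kernels are not all equal, since their intersection is $A_p$. So there are quintics $P_1,P_2$ for which the $\cK_i=\ker\alpha_{P_i}$ are distinct subbundles of rank $2$. By \eqref{eq:degN},
\[
\deg\cK_i\ \geq\ -e-\deg N\ \geq\ -(2g-2).
\]
Let $\cK$ be the saturation of $\cK_1+\cK_2$ in $\cM_1$; it has rank $3$ or $4$. The sheaf $\cK_1\cap\cK_2$ lies in a trivial bundle, so its degree is at most $0$. Therefore
\[
\deg\cK\ \geq\ \deg\cK_1+\deg\cK_2\ \geq\ -2(2g-2).
\]
If $\rk\cK=4$, then $\cK=\cM_1$ and we get the stronger bound $e\leq2(2g-2)$. If $\rk\cK=3$, then $S=\bP\bigl((V_1\otimes\cO_C)/\cK\bigr)$ is a family of lines containing the graph of $f$. It satisfies $H^2\cdot S=-\deg\cK\leq2(2g-2)$, and Lemma~\ref{lem:bezout} applies.
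\end{proof}

\section{Conics in a plane scroll}\label{sec:conics}

Assume now that $\rk\cA=2$, so that $\bP(\cE)\subseteq C\times\bP^4$ is a family of planes containing the graph of $f$. We first work in one of these planes.

Fix $p\in C$ with $\dim A_p=2$, and let $\Lambda$ be the plane through $x=f(p)$ cut out by $A_p$. Put $U_k=H^0(\Lambda,\cO_\Lambda(k))$, and let $\fm_k\subseteq U_k$ be the forms vanishing at $x$. Thus $\dim\fm_1=2$ and $\dim\fm_2=5$. The map $\sigma_p$ descends to a map $\tau\colon U_6\to\tN_p$ of rank $3$, with $\tau(\fm_6)=N_p$. By the definition of $A_p$,
\begin{equation}\label{eq:nonzero}
\tau(lU_5)\neq0\qquad\text{for all nonzero }l\in\fm_1 .
\end{equation}
We still write $J$ for the image of $J$ in $U_5$. A subspace $\fn\subseteq U_1$ of dimension $2$ generates the ideal of a point of $\Lambda$. Since $J$ has no base point, $U_5=\fn U_4+J$. Lemma~\ref{lem:sigma}(1) then gives
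\begin{equation}\label{eq:point}
\tau(l\fn U_4)=\tau(lU_5)\qquad\text{for all }l\in\fm_1\text{ and all such }\fn .
\end{equation}

\begin{lemma}\label{lem:conics}
Let $Y,\Pi\subseteq\fm_2$ be subspaces of dimensions $4$ and $2$. Then
\begin{enumerate}
\item $\tau(YU_4)=N_p$;
\item $\tau(\Pi U_4)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For nonzero $l\in\fm_1$, the hyperplane $Y$ meets $lU_1$ in dimension at least $2$, so it contains $l\fn$ for some $\fn$. By \eqref{eq:point}, $\tau(YU_4)$ contains $\tau(lU_5)$. As $l$ varies, these spaces span $\tau(\fm_6)=N_p$.

(2) Suppose that $\tau(\Pi U_4)=0$. Assume first that $\Pi$ is spanned by two coprime conics, so that $\Pi U_4$ has codimension $4$ in $U_6$. Choose $P\in J$ vanishing at none of their common zeros. The two conics and $P$ form a regular sequence, so $\Pi U_4+P\fm_1$ has codimension $2$ in $U_6$. By Lemma~\ref{lem:sigma}(1), this space is killed by $\tau$. This is impossible, as $\tau$ has rank $3$.

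Otherwise $\Pi=l\fn$ for a nonzero $l\in U_1$ and some $\fn$. If $l(x)=0$, then \eqref{eq:point} contradicts \eqref{eq:nonzero}. If $l(x)\neq0$, then $\tau$ has rank $3$ on $lU_5$ by Lemma~\ref{lem:sigma}(1), so it cannot kill the hyperplane $l\fn U_4\subseteq lU_5$.
\end{proof}

For $R\in U_4$, define $\beta_R\colon\fm_2\to N_p$ by $\beta_R(q)=\tau(qR)$.

\begin{lemma}\label{lem:quartics}
There are $R,R'\in U_4$ such that $(\beta_R,\beta_{R'})\colon\fm_2\to N_p^{\oplus2}$ is surjective.
\end{lemma}

\begin{proof}
We need two maps $\beta_R$ whose kernels meet in dimension at most $1$. By Lemma~\ref{lem:conics}(2), the common kernel of all the $\beta_R$ has dimension at most $1$. So by Lemmas~\ref{lem:conics}(1) and~\ref{lem:rank}, any given hyperplane of $\fm_2$ is mapped onto $N_p$ by a general $\beta_R$.

In particular, there are two surjective maps $\beta_R$ with distinct kernels $K_1,K_2$ of dimension $3$. We are done unless $\Pi=K_1\cap K_2$ has dimension $2$, in which case $Y=K_1+K_2$ is a hyperplane. A general $\beta_R$ then maps $Y$ onto $N_p$ and does not kill $\Pi$. Let $K_3$ be its kernel. The space $K_3\cap Y$ has dimension $2$ and differs from $\Pi$, so it is not contained in $K_i$ for some $i\in\{1,2\}$. Then $K_3\cap K_i$ is a proper subspace of $K_3\cap Y$, and has dimension at most $1$.
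\end{proof}

\begin{prop}\label{prop:planes}
If $\rk\cA=2$, then $e\leq12(2g-2)$.
\end{prop}

\begin{proof}
The bundle $\cE$ has rank $3$ and is globally generated, so $a\coloneqq\deg\cE\geq0$. The bundle
\[
\overline{\cM}_2\coloneqq\cM_2/(\cA\cdot V_1)=\ker\bigl(\Sym^2\cE\to\cL^2\bigr)
\]
has rank $5$ and degree $4a-2e$, and its fiber at $p$ is $\fm_2$. Lift the quartics $R,R'$ of Lemma~\ref{lem:quartics} to $V_4$. Since $\sigma$ kills $\cA\cdot V_5$, they define a map
\[
\overline{\cM}_2\longrightarrow N^{\oplus2},\qquad q\longmapsto\bigl(\sigma(qR),\sigma(qR')\bigr),
\]
which is surjective at $p$. Its kernel $\cD$ is a line subbundle, and by \eqref{eq:degN},
\[
\deg\cD\ \geq\ 4a-2e-2\deg N\ \geq\ 4a-2(2g-2).
\]
Let $\rho\colon\bP(\cE)\to C$ be the projection. The inclusion $\cD\subseteq\Sym^2\cE$ defines a divisor $S\subseteq\bP(\cE)$ of class $2H-\rho^*\cD$, all of whose fibers are conics. It contains the graph of $f$, because $\cD\subseteq\overline{\cM}_2$. Since $H^3=a$ on $\bP(\cE)$,
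\[
H^2\cdot S\ =\ 2a-\deg\cD\ \leq\ 2(2g-2)-2a\ \leq\ 2(2g-2).
\]
Lemma~\ref{lem:bezout} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are countably many pairs $(g,e)$. Hence, on a very general sextic, the geometric genus and degree of every integral curve form a dominant pair. Given a dominant pair, take the family of Section~\ref{sec:family}. If $\rk\cA=3$ for all $F\in B$, then Proposition~\ref{prop:lines} applies. Otherwise some $F\in B$ has $\rk\cA\leq1$ or $\rk\cA=2$, and Proposition~\ref{prop:small} or~\ref{prop:planes} applies. In every case $e\leq12(2g-2)$.
\end{proof}

\begin{thebibliography}{Dem97}

\bibitem[Cle86]{Cle86}
H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[Cle03]{Cle03}
H.~Clemens, \emph{Lower bounds on genera of subvarieties of generic hypersurfaces}, Comm. Algebra \textbf{31} (2003), 3673--3711.

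\bibitem[CR04]{CR04}
H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

\bibitem[CR19]{CR19}
I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\bP^3$}, Adv. Math. \textbf{350} (2019), 1314--1323.

\bibitem[CR23]{CR23}
I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of very general surfaces}, Israel J. Math. \textbf{253} (2023), 787--811.

\bibitem[Dem97]{Dem97}
J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry---Santa Cruz 1995, Proc. Sympos. Pure Math., vol.~62, Part~2, Amer. Math. Soc., 1997, 285--360.

\bibitem[Ein88]{Ein88}
L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[LZ26]{LZ26}
S.~Lou and J.~Zhao, \emph{Algebraic hyperbolicity of very general hypersurfaces in projective spaces}, preprint (2026), arXiv:2609.15628.

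\bibitem[Pac03]{Pac03}
G.~Pacienza, \emph{Rational curves on general projective hypersurfaces}, J. Algebraic Geom. \textbf{12} (2003), 245--267.

\bibitem[Pac04]{Pac04}
G.~Pacienza, \emph{Subvarieties of general type on a general projective hypersurface}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2649--2661.

\bibitem[Seo26]{Seo26}
H.~Seo, \emph{Genus bounds for curves in complete intersections}, preprint (2026), arXiv:2612.33217.

\bibitem[Voi96]{Voi96}
C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem[Voi98]{Voi98}
C.~Voisin, \emph{A correction: ``On a conjecture of Clemens on rational curves on hypersurfaces''}, J. Differential Geom. \textbf{49} (1998), 601--611.

\bibitem[Yeo25]{Yeo25}
W.~Yeong, \emph{Algebraic hyperbolicity of very general hypersurfaces in products of projective spaces}, Israel J. Math. \textbf{266} (2025), 1--24.

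\end{thebibliography}

\end{document}
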